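\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\begin{document}
\title{Chebyshev's bias for products of $k$ primes\\ without the simplicity hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the numbers of integers $n\le x$ with $k$ prime factors in two arithmetic progressions. For fixed $k$, Meng found an explicit formula for the difference, assuming the Extended Riemann Hypothesis (ERH) and the simplicity of the zeros. We prove an explicit formula under ERH alone, uniformly for $k=o(\log\log x)$, and determine exactly when Meng's formula persists in this range. We deduce unconditionally that, for each fixed $k$, the race modulo $4$ changes leader infinitely often. For distinct prime factors and a smooth cutoff, ERH alone also gives a pointwise asymptotic formula for all $k$ from $C\log\log x(\log\log\log x)^2$ up to nearly the largest possible value. There the amplitude of the bias outweighs all the zeros, and the bias reverses when $k$ increases by $2$. Near the top of the range this formula is unconditional.
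\end{abstract}

\section{Introduction and statement of results}

Fix $q\ge3$ and distinct reduced residues $a,b \bmod q$. Let $f$ be $\Omega$ or $\omega$, the number of prime factors with or without multiplicity. We study
\[
\Delta_{f_k}(x;q,a,b)=|\{n\le x: f(n)=k,\ n\equiv a \bmod q\}|-|\{n\le x: f(n)=k,\ n\equiv b\bmod q\}|.
\]
In terms of Dirichlet characters,
\begin{equation}\label{orth}
\Delta_{f_k}(x;q,a,b)=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}(\overline\chi(a)-\overline\chi(b))\psi_{f_k}(x,\chi),\qquad
\psi_{f_k}(x,\chi)=\sum_{\substack{n\le x\\ f(n)=k}}\chi(n).
\end{equation}

The case of primes goes back to Chebyshev. Littlewood \cite{Lit} showed that $\Delta_{\Omega_1}(x;4,3,1)$ has infinitely many sign changes, and Rubinstein and Sarnak \cite{RS} conditionally measured its preference for positive values. Ford and Sneed \cite{FS} treated $\Omega(n)=2$, and Meng \cite{Meng} treated every fixed $k$. Their main formulas rest on two assumptions:

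1) ${\rm ERH}_q$: the Riemann Hypothesis holds for $L(s,\chi)$ for every $\chi\bmod q$;

2) ${\rm SH}_q$: for $\chi\neq\chi_0$, the nontrivial zeros of $L(s,\chi)$ are simple and $L(\frac12,\chi)\ne0$.

\noindent Put $\iota(\chi)=1$ if $\chi$ is real and $\iota(\chi)=0$ otherwise. In formulas that depend on $f$, upper signs refer to $\Omega$ and lower signs to $\omega$. Meng's formula \cite[Theorems 1 and 2]{Meng}, written for one character, is
\begin{equation}\label{meng}
\psi_{f_k}(x,\chi)=\frac{\sqrt x(\log\log x)^{k-1}}{(k-1)!\log x}\big(D_k^\circ(\log x)+o(1)\big),\quad
D_k^\circ(y)=(-1)^k\Big\{\sum_{\rho}\frac{e^{i\gamma y}}{\rho}+\iota(\chi)\frac{(\pm1)^k}{2^{k-1}}\Big\}.
\end{equation}
Here $\rho=\frac12+i\gamma$ runs over the nontrivial zeros with multiplicity, and $o(1)$ is meant in mean square with respect to $\log x$. The constant term is the bias. It shrinks as $k$ grows, and for $f=\omega$ it favours the quadratic residues for every fixed $k$.

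Multiple zeros are allowed for $\Omega(n)=2$ in \cite[\S3]{FS}. Belton \cite[Theorem 4]{Bel} allows them for every fixed $k$ in the analogous problem for $\zeta(s)$. Over $\mathbb F_q[t]$, where the $L$-functions are polynomials, Devin and Meng \cite{DM} and Porritt \cite{Por} let $k$ grow. Porritt discovered that the bias for $\Omega$ can return when $k$ exceeds about $1.2021$ times the logarithm of the degree, and asked what happens for integers.

For integers the difficulty is that ERH does not prevent zeros from clustering, and $m$ zeros within $1/\log x$ of each other act with weight about $m^k$. We make no assumption about clusters. For small $k$ we build them into the main term, and we replace Hankel contours by Plancherel's theorem on a line to the right of the zeros. For large $k$ we show that the bias is stronger than any possible cluster.

\medskip
Let $\chi\ne\chi_0$ and $F_k(s)=\sum_{f(n)=k}\chi(n)n^{-s}$. The Riemann Hypothesis for $L(s,\chi)$ continues $F_k$ to $\Re s>\frac12$. For real $\gamma$, let $\nu(\gamma)=\nu_\chi(\gamma)$ be the order of vanishing of $L(s,\chi)$ at $\rho=\frac12+i\gamma$, with $\pm\frac12\iota(\chi)$ added when $\gamma=0$. From now on, $\gamma$ runs over the \emph{distinct} real numbers with $\nu(\gamma)\ne0$. Define
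\[
E_k(y)=ye^{-y/2}\psi_{f_k}(e^y,\chi),\qquad
M_{k,Y}(y)=-\sum_\gamma\nu(\gamma)F_{k-1}\Big(\rho+\frac1Y\Big)\frac{e^{i\gamma y}}{\rho},
\]
where the series converges locally in $L^2$, and put
\[
\|g\|_Y^2=\frac2Y\int_0^\infty|g(y)|^2e^{-2y/Y}dy.
\]
This norm controls the mean square over $0\le y\le Y$, so $\log Y$ plays the role of $\log\log x$.

\begin{theorem}\label{T1}
Assume the Riemann Hypothesis for $L(s,\chi)$, and let $f=\Omega$ or $\omega$. There is $c_0=c_0(q)>0$ such that, uniformly for $1\le k\le c_0\log Y$,
\[
\|E_k-M_{k,Y}\|_Y\ll_q\frac{k}{\log Y}\,\|M_{k,Y}\|_Y .
\]
\end{theorem}

For fixed $k$ the weights simplify, and ${\rm SH}_q$ is removed from Meng's theorems.

\begin{coro}\label{C1}
Assume ${\rm ERH}_q$. For fixed $k\ge1$ and $T_0\ge2$,
\[
\Delta_{f_k}(x;q,a,b)=\frac{(-1)^k\sqrt x(\log\log x)^{k-1}}{(k-1)!\log x}
\bigg\{\sum_{\chi\ne\chi_0}\frac{\overline\chi(a)-\overline\chi(b)}{\phi(q)}\sum_{|\gamma|\le T_0}\frac{\nu_\chi(\gamma)^kx^{i\gamma}}{\frac12+i\gamma}+\Sigma(x)\bigg\},
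\]
where $\limsup_{Y\to\infty}\frac1Y\int_2^Y|\Sigma(e^y)|^2dy\ll_{k,q}(\log T_0)^{2k}/T_0$. Under ${\rm SH}_q$ the exponent $2k$ may be replaced by $2$.
\end{coro}

As only the Riemann Hypothesis is left, we can argue according to whether it is true or false.

\begin{coro}\label{C2}
Let $q=3$ or $4$, let $f=\Omega$ or $\omega$, and fix $k\ge1$. Unconditionally, the function
\[
\frac{\Delta_{f_k}(x;q,q-1,1)\log x}{\sqrt x(\log\log x)^{k-1}}
\]
has upper limit $+\infty$ and lower limit $-\infty$ as $x\to\infty$.
\end{coro}

The next theorem says exactly when the weights in Theorem \ref{T1} can be dropped.

\begin{theorem}\label{T2}
Assume the Riemann Hypothesis for $L(s,\chi)$, and that $L(\frac12,\chi)\ne0$. Then
\begin{equation}\label{unif}
\Big\|\frac{(k-1)!}{(\log Y)^{k-1}}E_k-D_k^\circ\Big\|_Y\to0\qquad\text{as }\frac k{\log Y}\to0
\end{equation}
if and only if there is $A$ such that $|L'(\rho,\chi)|\ge(|\gamma|+4)^{-A}$ at every nontrivial zero. In that case the norm is $O(k/\log Y)$.
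\end{theorem}

We turn to large $k$ and $f=\omega$. For $H\ge1$ put
\[
\Psi_k(x,\chi;H)=\sum_{\omega(n)=k}\chi(n)e^{-(n/x)^H}=\int_0^\infty\psi_{\omega_k}(xu^{1/H},\chi)e^{-u}du.
\]
The weight with $H=1$ is Chebyshev's own. For large $H$ this is an average of $\psi_{\omega_k}$ over an interval of length about $x/H$. Recall that $\max_{n\le x}\omega(n)=\log x/(\log\log x-1+o(1))$. Fix $\log\frac\pi2<c_1<c_2<1$ and $0<\epsilon<\frac12$, and let $C_0$ be large in terms of $q$ and $c_2$. We consider two cases.

\smallskip\noindent\textbf{Case I.} ${\rm ERH}_q$ holds, and
\[
C_0\log\log x\,(\log\log\log x)^2\le k\le\frac{\log x}{\log\log x-c_2},\qquad 1\le H\le\exp\Big\{\Big(\frac{k}{\log\log x}\Big)^{1/2-\epsilon}\Big\}.
\]
\textbf{Case II.} No hypothesis is made on the zeros, and
\[
\frac{\log x}{\log\log x-c_1}\le k\le\frac{\log x}{\log\log x-c_2},\qquad 1\le H\le k.
\]
Define $\sigma>\frac12$ and $w>0$ by
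\begin{equation}\label{real}
\sum_p\frac1{1+(p/w)^{2\sigma}}=k,\qquad\sum_p\frac{\log p}{1+(p/w)^{2\sigma}}=\log x .
\end{equation}
Put $v_p=\log(p/w)$ and $V=V_0V_2-V_1^2$, where $V_n=\frac12\sum_pv_p^n\sech^2(\sigma v_p)$. Finally, let
\[
\mathcal M=x^\sigma w^{-k\sigma}\prod_p\big(1+(w/p)^{2\sigma}\big)^{1/2},\qquad
F(s,z)=\prod_p\Big(1+\frac{z\chi(p)}{p^s-\chi(p)}\Big).
\]
For real $\chi\ne\chi_0$, the function $F(s,z)x^sz^{-k}$ has a critical point $(s_*,z_*)$ near $(\sigma,iw^\sigma)$, specified in Lemma \ref{Lsaddle}. Define $A_\chi>0$ and $\vartheta_\chi$ by
\[
A_\chi e^{i\vartheta_\chi}=\frac{F(s_*,z_*)x^{s_*}z_*^{-k}}{\pi\sigma\sqrt V}.
\]

\begin{theorem}\label{T3}
In Cases I and II the following holds as $x\to\infty$, uniformly in $k$, $H$, $j\in\{0,1,2,3\}$ and real $h$ with $|h|\le1/(2\sigma-1)$. If $\chi\ne\chi_0$ is real, then
\[
\Psi_{k+j}(xe^h,\chi;H)=\Gamma\Big(1+\frac\sigma H\Big)e^{\sigma h}w^{-\sigma j}A_\chi\Big\{\cos\Big(\vartheta_\chi-\frac{\pi j}2\Big)+o(1)\Big\},\qquad A_\chi=\mathcal Me^{o(k)}.
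\]
If $\chi$ is not real, the left side is $\ll e^{\sigma h}w^{-\sigma j}\mathcal Me^{-ck}$ for a constant $c>0$. Moreover, $k/\log\log x\ll w\ll k\log k$ and
\begin{equation}\label{size}
\frac{|\{n\le x:\omega(n)=k\}|}{\log w}\ll\mathcal M^2=xw^{-k}e^{O(k)}.
\end{equation}
\end{theorem}

Thus, up to a factor $e^{o(k)}$, the amplitude of the bias is at least the square root of the number of integers counted. The preference for quadratic residues, valid for each fixed $k$, does not survive.

\begin{coro}\label{C3}
Let $q$ be $4$ or an odd prime, $a$ a quadratic non-residue and $b$ a quadratic residue. In Cases I and II, for all large $x$ there is $j\in\{0,1\}$ such that the two averages
\[
\int_0^\infty\Delta_{\omega_{n}}(xe^hu^{1/H};q,a,b)e^{-u}du\qquad(n=k+j,\ k+j+2)
\]
have opposite signs. Each keeps its sign for all $h$ and $H$ allowed in Theorem \ref{T3}.
\end{coro}

\noindent\textbf{Remark.} One would like an asymptotic formula for $\Delta_{f_k}$ itself, for every $k$, under ERH alone. We fall short of this in three ways. The range between Theorems \ref{T1} and \ref{T3} is not covered, Theorem \ref{T3} needs some smoothing, and it does not treat $\Omega$. We also do not remove the linear independence hypothesis from Meng's results on logarithmic densities.

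\section{The associated Dirichlet series and origin of the bias}

Throughout, $t=\Im s$ and $\tau=|t|+4$. Constants may depend on $q$. The letters $c,C$ denote positive constants that may change at each occurrence.

\subsection{Formulas for the Dirichlet series}

Let $u_p(s)=\chi(p)/(p^s-\chi(p))$. The series $F(s,z)=\sum_{k\ge0}F_k(s)z^k$ equals $\prod_p(1-z\chi(p)p^{-s})^{-1}$ for $f=\Omega$, and $\prod_p(1+zu_p(s))$ for $f=\omega$. Expanding the logarithms, as in \cite{Meng,Por}, gives for $|z|\le\frac1{10}$
\begin{equation}\label{FPQ}
F(s,z)=\exp\big(zP(s)+z^2Q(s,z)\big),
\end{equation}
where $P=F_1$ and
\begin{equation}\label{PQ}
P(s)=\log L(s,\chi)\mp\tfrac12\log L(2s,\chi^2)+G_1(s),\qquad Q(s,z)=\pm\tfrac12\log L(2s,\chi^2)+G_2(s,z).
\end{equation}
The functions $G_1,G_2$ are holomorphic and bounded for $\Re s\ge\frac25$, $|z|\le\frac1{10}$.

Assume the Riemann Hypothesis for $L(s,\chi)$. The partial fraction formula for $L'/L$, its integrated form, and the classical bounds to the right of the $1$-line \cite[Chapters 6 and 10--12]{MV} give, for $\frac12<\Re s\le2$,
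\begin{gather}
\sum_{|\gamma-t|\le1}|\nu(\gamma)|\ll\log\tau,\label{count}\\
P(s)=\sum_{|\gamma-t|\le1}\nu(\gamma)\log|s-\rho|+O(\log\tau),\qquad
P'(s)=\sum_{|\gamma-t|\le1}\frac{\nu(\gamma)}{s-\rho}+O(\log\tau),\label{Ploc}\\
Q(s,z)\ll\iota(\chi)\log^+\frac1{|s-\frac12|}+\log\tau,\qquad
\partial_sQ(s,z)\ll\frac{\iota(\chi)}{|s-\frac12|}+\log\tau.\label{Qloc}
\end{gather}
In particular, $F_k(s)\ll_{k,\delta}\log^k\tau$ for $\Re s\ge\frac12+\delta$. The series $\sum_pu_p(s)$ and $\sum_p|u_p(s)|^2$ converge locally uniformly in $\Re s>\frac12$. So for $f=\omega$ the product defining $F(s,z)$ converges there, and is entire in $z$.

\subsection{Extraction of coefficients}

\begin{lem}\label{Lcoef}
Let $\exp(Pz+z^2Q(z))=\sum_ja_jz^j$, where $Q$ is holomorphic and $|Q|\le B$ on $|z|\le\frac1{10}$.

(i) If $|P|,B\le A\Lambda$ and $0\le j\le\Lambda/10$, then $|a_j|\le e^{2Aj}\Lambda^j/j!$.

(ii) If $1\le j\le\min(|P|/40,\,|P|^2/(24B))$, then $ja_j=Pa_{j-1}(1+\theta_j)$ with $|\theta_j|\le12jB/|P|^2\le\frac12$.
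\end{lem}

\begin{proof}
Part (i) is Cauchy's inequality on $|z|=j/\Lambda$. For (ii), write $Q=\sum_nQ_nz^n$, so that $|Q_n|\le10^nB$ and
\[
ja_j=Pa_{j-1}+\sum_{n=2}^jnQ_{n-2}a_{j-n}.
\]
By induction, $|a_{j-n}|\le(2j/|P|)^{n-1}|a_{j-1}|$. The sum is therefore at most
\[
\frac{2jB}{|P|}|a_{j-1}|\sum_{n\ge2}n2^{2-n}=\frac{12jB}{|P|}|a_{j-1}|.\qedhere
\]
\end{proof}

\subsection{Origin of the bias for large $k$}

This subsection is heuristic and is not used later.

\textbf{1) Analytical aspect.} For $f=\omega$, the factor $L(2s,\chi^2)^{-z^2/2}$ gives $F(s,z)$ a singularity at $s=\frac12$ whose order is quadratic in $z$. It is strongest for imaginary $z$, and then $z^{-k}$ produces the period $4$. A cluster of $m$ zeros gives a singularity of order only $m|z|$. For moderate $k$ the relevant radius is $|z|\approx(k/\log\log x)^{1/2}$, and Chebyshev's weight sees only zeros of height $k^{O(1)}$, for which $m\ll\log k$. The condition $|z|\ge C\log k$ is the lower limit in Case I. For $f=\Omega$, the poles of the Euler factors keep $z$ bounded, and this mechanism is not available.

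\textbf{2) Combinatorial aspect.} Take $N$ primes from each odd class modulo $4$. The sum of $\chi$ over products of $k$ distinct ones is the coefficient of $z^k$ in $(1+z)^N(1-z)^N$. These coefficients have signs $+,0,-,0,\dots$, and $\binom N{k/2}$ is roughly the square root of the number $\binom{2N}k$ of products.

\section{Integral representations}

We use the following form of Gallagher's lemma \cite{Gal}.

\begin{lem}\label{LGal}
Uniformly for real $y_0$,
\[
\int_{y_0}^{y_0+1}\Big|\sum_\gamma a_\gamma e^{i\gamma y}\Big|^2dy\ll\sum_{n\in\mathbb Z}\Big(\sum_{n\le\gamma<n+1}|a_\gamma|\Big)^2.
\]
If the right side is finite, the series converges locally in $L^2$, and the same bound holds for $\|\sum a_\gamma e^{i\gamma y}\|_Y^2$ when $Y\ge1$.
\end{lem}

\begin{proof}
For a finite sum, majorize the indicator of the interval by a nonnegative integrable function whose Fourier transform is supported in $[-1,1]$, and expand the square. The other statements follow.
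\end{proof}

\begin{lem}\label{LPl}
Assume the Riemann Hypothesis for $L(s,\chi)$. Put $\delta=1/Y$, $s=\frac12+\delta+it$ and $d_\gamma=F_{k-1}(\rho+\delta)$. Then
\[
\|E_k\|_Y^2=\frac1{\pi Y}\int_{\mathbb R}\Big|\Big(\frac{F_k(s)}s\Big)'\Big|^2dt,\qquad
\|E_k-M_{k,Y}\|_Y^2=\frac1{\pi Y}\int_{\mathbb R}|\mathcal E(t)|^2dt,
\]
where
\[
\mathcal E(t)=\Big(\frac{F_k(s)}s\Big)'-\sum_\gamma\frac{\nu(\gamma)d_\gamma}{\rho(s-\rho)}.
\]
\end{lem}

\begin{proof}
For $\Re s>1$ we have $F_k(s)/s=\int_0^\infty\psi_{f_k}(e^y,\chi)e^{-sy}dy$. The left side lies in the Hardy space $H^2$ of $\Re s>\frac12+\frac\delta2$. By the Paley--Wiener theorem and uniqueness of Laplace transforms, $\psi_{f_k}(e^y,\chi)e^{-(1+\delta)y/2}$ is in $L^2$ and the identity holds in that half-plane. Hence $\int_0^\infty E_k(y)e^{-(s-1/2)y}dy=-(F_k(s)/s)'$. The same transform takes $e^{i\gamma y}$ to $1/(s-\rho)$. Now apply Plancherel's theorem.
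\end{proof}

For $f=\omega$, Mellin inversion and Cauchy's formula give
\begin{equation}\label{MC}
\Psi_k(x,\chi;H)=\frac1{(2\pi i)^2}\int_{(\sigma_1)}\oint F(s,z)\frac{dz}{z^{k+1}}\,\Gamma\Big(1+\frac sH\Big)\frac{x^s}s\,ds,
\end{equation}
with any circle about $z=0$. Here $\sigma_1>1$ is arbitrary, and any $\sigma_1>\frac12$ is allowed under ${\rm ERH}_q$.

\section{Proof of the main theorems for small $k$}\label{small}

In this section and the next we keep the hypothesis and notation of Lemma \ref{LPl}, except in the first half of the proof of Corollary \ref{C2}. Put $\ell=\log Y$ and $\kappa=k/\ell$. We assume that $\kappa\le c_0$ with $c_0$ small, so that $Y$ is large. No other constant depends on $c_0$. Define
\[
\lambda(t)=\sum_\gamma|\nu(\gamma)|\log^+\frac1{|s-\rho|},\quad\Lambda(t)=\ell+\log\tau+\lambda(t),\quad W(t)=\frac{\Lambda(t)^{k-1}}{(k-1)!},\quad W_*=\frac{\ell^{k-1}}{(k-1)!}.
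\]
By \eqref{count}, $\Lambda\ll\ell\log\tau$. Only $\nu(0)$ can be negative. Its term in the formula for $P$ in \eqref{Ploc} is bounded outside a fixed neighbourhood of $t=0$, and the other terms are bounded inside it. Hence $|P(s)|=\lambda(t)+O(\log\tau)$.

Call $t$ \emph{strong} if $\lambda(t)\ge\max(\ell/6,A_0\log\tau)$. Here $A_0$ is a constant so large that $|P(s)|\asymp\Lambda(t)$ at strong points. With $\tau_n=|n|+4$ and $W_n=\max_{|t-n|\le2}W(t)$, put
\[
\mathcal N^2=\int_{\mathbb R}|F_k'(s)|^2\frac{dt}{\tau^2},\qquad U^2=\sum_{n\in\mathbb Z}W_n^2\frac{\log^2\tau_n}{\tau_n^2}.
\]
The next three lemmas are proved in Section \ref{errors}.

\begin{lem}\label{Lpt}
For all $t$,
\[
F_{k-1}\ll C^kW,\qquad F_k\ll C^kW\ell\log\tau,\qquad F_k'-P'F_{k-1}\ll C^kW\Big(\frac{\iota(\chi)}{|s-\frac12|}+\log\tau\Big).
\]
If $t$ is strong, then with $\mathcal R=|F_k'|+|F_{k-1}|\log\tau$,
\[
|F_{k-1}|\ge C^{-k}W,\qquad P'F_{k-1}\ll\mathcal R,\qquad|F_k'-P'F_{k-1}|+|F_{k-1}'|\ll\frac k\Lambda\mathcal R.
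\]
\end{lem}

\begin{lem}\label{Llow}
If $\log(|\gamma|+4)\le2\ell^2$ and every point of $I_\gamma=[\gamma-\delta,\gamma+\delta]$ is strong, then
\begin{equation}\label{onezero}
\int_{I_\gamma}|F_k'(s)|^2dt\gg Y\min_{t\in I_\gamma}|F_{k-1}(s)|^2.
\end{equation}
Moreover, $YU^2\ll C^k\ell^4\mathcal N^2$ and $\mathcal N^2\asymp Y\|E_k\|_Y^2$.
\end{lem}

\begin{lem}\label{Lerr}
We have $\int_{\mathbb R}|\mathcal E(t)|^2dt\ll\kappa^2\mathcal N^2+C^kY^{1-c}U^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{LPl}, \ref{Llow} and \ref{Lerr},
\[
\|E_k-M_{k,Y}\|_Y^2\ll(\kappa^2+C^k\ell^4Y^{-c})\|E_k\|_Y^2.
\]
For small $c_0$ we have $C^k\le Y^{c/2}$. Since $\kappa\ge1/\ell$, the bracket is $O(\kappa^2)$. The triangle inequality now gives $\|E_k\|_Y\le2\|M_{k,Y}\|_Y$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $D_k(y)=\sum_\gamma\nu(\gamma)^ke^{i\gamma y}/\rho$. For fixed $\gamma$ we have $P(\rho+\delta)=-\nu(\gamma)\ell+O_\gamma(1)$ and $Q(\rho+\delta,z)\ll_\gamma\ell$. Thus $d_\gamma/W_*\to(-\nu(\gamma))^{k-1}$ as $Y\to\infty$, by Lemma \ref{Lcoef}(ii). Also $d_\gamma/W_*\ll_k\log^{k-1}(|\gamma|+4)$ by Lemma \ref{Lpt}. Lemma \ref{LGal}, dominated convergence and Theorem \ref{T1} give $\|E_k/W_*-(-1)^kD_k\|_Y\to0$. On $[Y/2,Y]$ we have $\log y\sim\ell$, so a dyadic summation gives
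\begin{equation}\label{fixedk}
\int_2^Y\Big|\frac{(k-1)!E_k(y)}{(\log y)^{k-1}}-(-1)^kD_k(y)\Big|^2dy=o(Y).
\end{equation}
By Lemma \ref{LGal} and \eqref{count}, the part of $D_k$ with $|\gamma|>T_0$ has mean square $\ll_k(\log T_0)^{2k}/T_0$. This improves to $(\log T_0)^2/T_0$ for simple zeros. Now use \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Here $\Delta_{f_k}=-\psi_{f_k}(x,\chi)$ for the only $\chi\ne\chi_0$. We have $L(s,\chi)>0$ for real $s>0$, as the series alternates. Suppose that the function in the corollary is bounded on one side for large $x$.

First suppose that the Riemann Hypothesis fails for $L(s,\chi)$. One of the functions $C\sqrt x+\psi_{f_k}(x,\chi)$ and $C\sqrt x-\psi_{f_k}(x,\chi)$ is nonnegative, and $F_k$ is regular at all real $s>\frac12$. By Landau's theorem \cite[Lemma 15.1]{MV}, $F_k$ is holomorphic in $\Re s>\frac12$. By \eqref{FPQ}, $k!F_k$ is a monic polynomial of degree $k$ in $P$, with coefficients holomorphic in this half-plane. But $|P|\to\infty$ as $s$ approaches from the right a zero that is rightmost on its horizontal line. This is a contradiction.

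If the Riemann Hypothesis holds, we use Fej\'er's kernel as Ingham \cite{Ing} did. By \eqref{fixedk}, for $D=D_k$ or $D=-D_k$ and some $C$, the function $(D-C)^+$ has mean value $0$ on $[0,\infty)$. Let $K_T$ be the nonnegative kernel with Fourier transform $(1-|\gamma|/T)^+$. Since $(D*K_T-C)^+\le(D-C)^+*K_T$, the left side also has mean value $0$. As $D*K_T$ is a trigonometric polynomial, almost periodicity forces $D*K_T\le C$ on all of $\mathbb R$. However,
\[
D_k*K_T(y)=2\sum_{0<\gamma\le T}\nu(\gamma)^k\Big(1-\frac\gamma T\Big)\frac{\sin\gamma y}\gamma+O_k(1).
\]
The sum is odd in $y$. At $y=1/T$ it is $\gg\log T$, since there are $\gg T\log T$ zeros below height $T/2$. For large $T$ this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\tau=|\gamma|+4$. For $\gamma\ne0$ we have $Q\ll\log\tau$ on $I_\gamma$, by \eqref{Qloc}.

Assume the lower bound for $L'$. Then the zeros are simple. Letting $s\to\rho$ in \eqref{PQ} and \eqref{Ploc} gives
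\[
\sum_{0<|\gamma'-\gamma|\le1}\log\frac1{|\gamma-\gamma'|}=-\log|L'(\rho,\chi)|+O(\log\tau)\ll\log\tau.
\]
Hence $P(\rho+\delta)=-\ell+O(\log\tau)$ and $\Lambda(\gamma)\ll\ell+\log\tau$. If $\log\tau\le c\ell$, Lemma \ref{Lcoef}(ii) gives $d_\gamma=(-1)^{k-1}W_*\exp(O(\kappa\log\tau))$. Otherwise $\tau\ge Y^c$, and Lemma \ref{Lpt} gives $d_\gamma\ll W_*(C\ell^{-1}\log\tau)^k\le W_*\tau^{C\kappa}$. For small $\kappa$, in both cases
\[
d_\gamma/W_*=(-1)^{k-1}+O(\kappa\tau^{1/4}).
\]
If $\chi$ is real, then $\nu(0)=\pm\frac12$, and Lemma \ref{Lcoef}(ii) gives
\[
d_0/W_*=(-\nu(0))^{k-1}e^{O(k\kappa)}=(-\nu(0))^{k-1}+O(\kappa).
\]
Thus $\|M_{k,Y}/W_*-D_k^\circ\|_Y\ll\kappa$ by Lemma \ref{LGal}. Theorem \ref{T1} gives \eqref{unif} with the stated rate.

Conversely, assume \eqref{unif}. Then there is a fixed small $\kappa_0>0$ such that $\|E_k\|_Y\ll W_*$ whenever $k\le\kappa_0\ell$. Fix a zero $\rho$, take $k=\lfloor\kappa_0\ell\rfloor$, and let $Y\to\infty$. Eventually $I_\gamma$ consists of strong points, so Lemma \ref{Llow} supplies $t\in I_\gamma$ with $F_{k-1}(s)\ll\tau W_*$. By Lemma \ref{Lcoef}(ii), $|F_{k-1}(s)|\ge\tau^{-C}|P(s)|^{k-1}/(k-1)!$. Therefore
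\[
(|P(s)|/\ell)^{k-1}\le\tau^C,
\]
with $C$ independent of $\rho$. Since $|P(s)|\sim\nu(\gamma)\ell$, the zero is simple. Then $|P(s)|\ge\ell-\log|L'(\rho,\chi)|-O(\log\tau)$ for large $Y$, by \eqref{PQ}. In the limit we get $|L'(\rho,\chi)|^{-\kappa_0}\le\tau^{C}$.
\end{proof}

\section{Average order of the error terms}\label{errors}

\subsection{Estimates on the vertical line}

\begin{proof}[Proof of Lemma \ref{Lpt}]
We have $P,Q\ll\Lambda$, so Lemma \ref{Lcoef}(i) gives $|F_j|\le C^k\Lambda^j/j!$ for $j\le k$. This is at most $C^kW$ for $j<k$. Write $Q(s,z)=\sum_nQ_n(s)z^n$. Differentiating \eqref{FPQ} gives
\begin{equation}\label{deriv}
F_j'=P'F_{j-1}+\sum_{n=2}^jQ_{n-2}'F_{j-n},\qquad Q_n'\ll10^n\Big(\frac{\iota(\chi)}{|s-\frac12|}+\log\tau\Big).
\end{equation}
The first three bounds follow.

At a strong point Lemma \ref{Lcoef}(ii) applies. It gives $|F_{k-1}|\ge C^{-k}W$, and $|F_{j-1}|\le2k|F_j|/|P|$ for $1\le j\le k$. So the sum in \eqref{deriv} is dominated by a geometric series. For real $\chi$ we have $\nu(0)\ne0$, whence $\iota(\chi)/|s-\frac12|\ll|P'|+\log\tau$ by \eqref{Ploc}. Thus
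\[
F_j'=F_{j-1}\Big\{P'+O\Big(\frac k\Lambda(|P'|+\log\tau)\Big)\Big\}\qquad(1\le j\le k).
\]
Since $k/\Lambda\le c_0$, the case $j=k$ gives the bounds for $P'F_{k-1}$ and $F_k'-P'F_{k-1}$. The case $j=k-1$ then gives the bound for $F_{k-1}'$, which is trivial if $k=1$.
\end{proof}

\subsection{A lower bound for the mean square}

\begin{proof}[Proof of Lemma \ref{Llow}]
On $I_\gamma$ we have $\Re\frac1{s-\rho}\ge Y/2$. Consider the sum for $P'$ in \eqref{Ploc}. If $\gamma\ne0$, all its terms have positive real part, except possibly one bounded term. If $\gamma=0$, all the other terms are bounded. So $|P'|\gg Y$, and Lemma \ref{Lpt} gives $|F_k'|\gg Y|F_{k-1}|$ on $I_\gamma$. This proves \eqref{onezero}. Applied to one fixed zero, it shows that $YW_*^2\ll C^k\mathcal N^2$.

Let $W_n$ be attained at $t_n$, and let $A_1$ be a large constant. If $\lambda(t_n)\le A_1(\ell+\log\tau_n)$, then
\[
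W_n\le C^kW_*(1+\ell^{-1}\log\tau_n)^k\le C^kW_*\tau_n^{1/10}.
\]
If $\log\tau_n>\ell^2$, then $W_n\le W_*(C\log\tau_n)^k\le C^kW_*\tau_n^{1/10}$ as well. These $n$ contribute $\ll C^kW_*^2$ to $U^2$.

For any other $n$, let $\gamma$ be nearest to $t_n$. Then $|\gamma-t_n|\le1$, and $|\gamma-\gamma'|\le2|t_n-\gamma'|$ for every $\gamma'$. Moving $t$ from $t_n$ to a point of $I_\gamma$ therefore multiplies each $|s-\rho'|$ by at most $3$. So $\lambda(t)\ge\lambda(t_n)-O(\log\tau_n)\ge\lambda(t_n)/2$ on $I_\gamma$. These points are strong, and \eqref{onezero} gives $YW_n^2\ll C^k\int_{I_\gamma}|F_k'|^2dt$. Each $t$ is used for $O(1)$ values of $n$, and $\log^2\tau_n\le\ell^4$. Summing gives $YU^2\ll C^k\ell^4\mathcal N^2$.

Finally, $\int|F_k/s^2|^2dt\ll C^k\ell^2U^2\ll Y^{-1/2}\mathcal N^2$. So $\mathcal N^2\asymp Y\|E_k\|_Y^2$ by Lemma \ref{LPl}.
\end{proof}

\subsection{Error terms near and away from the zeros}

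\begin{proof}[Proof of Lemma \ref{Lerr}]
Put $r=Y^{-1/2}$, $J_\gamma=[\gamma-r,\gamma+r]$ and $N(t,d)=\sum_{|\gamma-t|\le d}|\nu(\gamma)|$. Since $5r\le Y^{-1/3}$,
\begin{equation}\label{cluster}
N(t,4r)\le3\lambda(t)/\ell.
\end{equation}
In particular, $\lambda\ge\ell/6$ on each $J_\gamma$. We split $\mathcal E$ into six terms:
\begin{align*}
\mathcal E={}&-\frac{F_k}{s^2}-\sum_{|\gamma-t|\le r}\frac{\nu(\gamma)d_\gamma}{s\rho}+\frac{F_{k-1}}s\Big(P'-\sum_{|\gamma-t|\le r}\frac{\nu(\gamma)}{s-\rho}\Big)+\frac{F_k'-P'F_{k-1}}s\\
&-\sum_{|\gamma-t|>r}\frac{\nu(\gamma)d_\gamma}{\rho(s-\rho)}+\frac1s\sum_{|\gamma-t|\le r}\nu(\gamma)\frac{F_{k-1}(s)-d_\gamma}{s-\rho}=:\mathcal E_1+\dots+\mathcal E_6.
\end{align*}
By Lemma \ref{Lpt} and \eqref{count}, $\int(|\mathcal E_1|^2+|\mathcal E_2|^2)\ll C^k\ell^2U^2$. By \eqref{Ploc} and Minkowski's inequality on each unit interval, $\int|\mathcal E_3|^2\ll C^kU^2/r$. If $\chi$ is real, all points of $[-r,r]$ are strong. Using the two parts of Lemma \ref{Lpt} at the strong and the remaining points, we get $\int|\mathcal E_4|^2\ll\kappa^2\mathcal N^2+C^kU^2/r$.

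For $\mathcal E_5$, let $g(u)=1/(\delta+iu)$ for $|u|>r$, and $g(u)=0$ otherwise. Comparison with $1/(iu)$ shows that $\widehat g(y)\ll1$, and partial integration gives $\widehat g(y)\ll1/(r|y|)$. By Plancherel's theorem and Lemma \ref{LGal}, applied first to finite sums over $\gamma$,
\[
\int|\mathcal E_5|^2dt\ll\int_{\mathbb R}|M_{k,Y}(y)|^2\min\big(1,(ry)^{-2}\big)dy\ll C^kU^2/r.
\]

It remains to treat $\mathcal E_6$. Call $\gamma$ \emph{good} if all points of $J_\gamma$ are strong. If $\gamma$ is not good, some $t\in J_\gamma$ has $\ell/6\le\lambda(t)<A_0\log\tau$, so $\tau\ge Y^c$. Let $t'\in J_\gamma$. By \eqref{cluster}, the $\gamma'$ within $4r$ of $t$ contribute at most $3\lambda(t)$ to $\lambda(t')$. For the others, $|s-\rho'|$ changes by at most a factor $2$ between $t$ and $t'$. Hence $\Lambda\ll\log\tau$ on $J_\gamma$, and so $W\le W_*\tau^{C\kappa}\le W_*\tau^{1/10}$ there. The term of $\gamma$ in $\mathcal E_6$ thus has $L^2$ norm $\ll|\nu(\gamma)|C^kW_*\tau^{-9/10}\sqrt Y$. By Minkowski's inequality on unit intervals, all these $\gamma$ together contribute $\ll C^kY^{1-c}W_*^2\ll C^kY^{1-c}U^2$.

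For good $\gamma$ we use Hardy's inequality on both sides of $\gamma$:
\[
\int_{J_\gamma}\Big|\frac{F_{k-1}(s)-d_\gamma}{t-\gamma}\Big|^2dt\le4\int_{J_\gamma}|F_{k-1}'(s)|^2dt.
\]
By the Cauchy--Schwarz inequality, the good $\gamma$ contribute to $\int|\mathcal E_6|^2$ an amount
\[
\ll\sum_{\gamma\text{ good}}|\nu(\gamma)|N(\gamma,2r)\int_{J_\gamma}|F_{k-1}'|^2\frac{dt}{\tau^2}\le\int_{t\text{ strong}}N(t,3r)^2|F_{k-1}'|^2\frac{dt}{\tau^2}.
\]
Here the size of the cluster cancels. Indeed, \eqref{cluster} and Lemma \ref{Lpt} give
\[
N(t,3r)|F_{k-1}'|\ll\frac\Lambda\ell\cdot\frac k\Lambda\mathcal R=\kappa\mathcal R.
\]
The integral is therefore $\ll\kappa^2\mathcal N^2+C^kU^2$.
\end{proof}

\section{The bias term for large $k$}

We now prove Theorem \ref{T3}. We use the saddle point method in two variables, which Hildebrand and Tenenbaum \cite{HT} applied to count the integers with $\omega(n)=k$. Their saddle point is real, while ours form a complex conjugate pair. In this section $f=\omega$ and $x$ is large. Constants may depend on $q,c_1,c_2$, but not on $C_0$.

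\subsection{The real parameters}

\begin{lem}\label{Lreal}
The system \eqref{real} has a unique solution. It satisfies $\sigma\ll1$ and $w\gg k/\log\log x$. In Case II, $\sigma\ge1+c$.
\end{lem}

\begin{proof}
For each $\sigma>\frac12$ the first equation determines $w$. Let $S(\sigma)$ be the second sum. Implicit differentiation and the Cauchy--Schwarz inequality give $S'(\sigma)<0$. As $\sigma\to\frac12$ we have $w\to0$, so each term of the first sum tends to $0$, and $S(\sigma)\to\infty$.

Fix $\sigma$, put $\beta=\pi/(2\sigma)$, and let $k\to\infty$. We have
\[
\int_0^\infty\frac{du}{1+u^{2\sigma}}=\frac\beta{\sin\beta},\qquad\int_0^\infty\frac{\log u\,du}{1+u^{2\sigma}}=-\frac{\beta^2\cos\beta}{\sin^2\beta}.
\]
So the prime number theorem gives
\[
S(\sigma)/k=\log k+\log\log k-g(\sigma)+o(1),\qquad g(\sigma)=\log\frac\beta{\sin\beta}+\beta\cot\beta.
\]
The function $g$ is continuous, $g(1)=\log\frac\pi2$, and $g(\sigma)\to1$ as $\sigma\to\infty$. The upper bound on $k$ gives $k^{-1}\log x\ge\log k+\log\log k-c_2+o(1)$. So $S<\log x$ at a fixed large value of $\sigma$. In Case II, also $k^{-1}\log x\le\log k+\log\log k-c_1+o(1)$, so $S>\log x$ at a fixed value above $1$. This proves the claims about $\sigma$.

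By the second equation, the primes $p>x$ contribute at most $1$ to the first. Thus $k-1\le\sum_{p\le x}w/p\ll w\log\log x$.
\end{proof}

In particular, $w\to\infty$. Put
\[
\alpha=2\sigma-1,\qquad K=\frac w{1+\alpha\log w},\qquad m(v)=\frac{we^{-\alpha v}}{v+\log w},\qquad
\varepsilon=\begin{cases}w^{-1/3}&\text{(Case I)},\\ \exp(-(\log w)^{1/4})&\text{(Case II)}.\end{cases}
\]
Fix a small $t_0\le\frac1{10}$. In Case I we require that no $\gamma$ satisfies $0<|\gamma|\le2t_0$, and in Case II that $\sigma-t_0\alpha\ge1+t_0$. We use complex coordinates $(\xi,\eta)$ given by
\[
s=\sigma+\alpha\eta,\qquad z=ie^\xi w^s.
\]
Put $y(v)=e^{\xi-sv}$ and $y_p=y(v_p)$, so that $zp^{-s}=iy_p$. We always have $|\Re\xi|,|\Re\eta|\le t_0$, and hence $\alpha/2\le2\Re s-1\le2\alpha$. Finally, let
\[
\mathcal Q(X,X')=\frac12\sum_p\sech^2(\sigma v_p)(X-\alpha v_pX')^2.
\]
This quadratic form has determinant $\alpha^2V$.

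\begin{lem}\label{Lsize}
We have
\begin{gather}
k\asymp\int_0^\infty m(v)\,dv,\qquad\frac w{\log w}\ll K\ll k,\qquad\log\Big(2+\frac1\alpha\Big)\ll\frac kw+\log\log w,\label{s1}\\
\sum_p\min(1,|y_p|^2)\ll k,\qquad\sum_p|\alpha v_p|^n\min(1,|y_p|^2)\ll K\quad(n=1,2).\label{s2}
\end{gather}
For real $X,X'$ we have $\mathcal Q(X,X')\asymp kX^2+KX'^2$. Also \eqref{size} holds.
\end{lem}

\begin{proof}
We have $\sum_{p\le w}(1+|v_p|)^2\ll w/\log w$. For $v\ge0$ and fixed $d>0$, there are $\asymp we^v/(v+\log w)$ primes with $v\le v_p<v+d$. Their contribution to $\sum|y_p|^2$ lies between constant multiples of $m(2v)$ and $m(v/2)$, and it is $\asymp m(v)$ when $\eta=0$. Now \eqref{s1} and \eqref{s2} follow from
\[
\int_0^{1/\alpha}m(v)\,dv\gg w\log\Big(1+\frac1{\alpha\log w}\Big)\ge K,\qquad
\int_0^\infty(\alpha v)^nm(v/2)\,dv\ll w\int_0^\infty\frac{u^ne^{-u/2}\,du}{u+\alpha\log w}\ll K.
\]

The upper bound for $\mathcal Q$ follows from \eqref{s2}. The primes with $\alpha v_p\in[0,1]$, and those with $\alpha v_p\in[2,3]$, each have total weight $\gg K$ in $\mathcal Q$. Throughout one of these two sets, $|X-\alpha v_pX'|\ge|X'|/2$. So $\mathcal Q\gg KX'^2$. Since the total weight is $\asymp k$, we also have $kX^2\ll\mathcal Q+KX'^2$.

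By \eqref{real} and \eqref{s2}, $\alpha(\log x-k\log w)\ll K$ and $\sum_p\log(1+(w/p)^{2\sigma})\ll k$. Hence $\mathcal M^2=xw^{-k}e^{O(k)}$. Rankin's method bounds the count in \eqref{size} by
\[
x^{2\sigma}w^{-2\sigma k}\prod_p\Big(1+\frac{w^{2\sigma}}{p^{2\sigma}-1}\Big)\le\mathcal M^2\prod_p\Big(1+\frac{\min(1,w/p)}{p-1}\Big)\ll\mathcal M^2\log w.\qedhere
\]
\end{proof}

\subsection{Sums over primes}

For any character $\chi'\bmod q$, put
\[
\Pi(X)=\sum_{p\le X}\chi'(p)p^{-it}-\mathbf 1_{\chi'=\chi_0}\int_2^X\frac{u^{-it}}{\log u}\,du.
\]
We need two standard forms of the prime number theorem. Under ${\rm ERH}_q$, Perron's formula on the line $\frac12+1/\log X$ gives $\Pi(X)\ll\sqrt X\log^2X\log\tau$ for all $t$. Unconditionally, the Vinogradov--Korobov zero-free region \cite[Chapter 9]{Mon}, of width $\gg_q(\log\tau)^{-2/3}(\log\log\tau)^{-1/3}$, gives $\Pi(X)\ll X\exp(-(\log X)^{0.32})$ for $|t|\le X^7$.

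Let $R_0=\sqrt w\log^3w$ in Case I and $R_0=w\exp(-(\log w)^{0.3})$ in Case II. In both cases $R_0\log w\ll\varepsilon w/\log w$. Call a $C^1$ function $g$ \emph{admissible} if $g(+\infty)=0$ and, for $v\ge-\log w$,
\[
g'(v)\ll\exp\Big(-\frac v2-\frac{\max(v,0)}{4\log w}\Big)\quad\text{(Case I)},\qquad g'(v)\ll e^{-(1+t_0)|v|}\quad\text{(Case II)}.
\]
For admissible $g$, and with $|t|\le2w^3$ in Case II, we have
\begin{equation}\label{PNT}
\sum_p\chi'(p)g(v_p)e^{-itv_p}=\mathbf 1_{\chi'=\chi_0}\int_{\log(2/w)}^\infty g(v)e^{-itv}\frac{we^v\,dv}{v+\log w}+O(R_0\log\tau).
\end{equation}
Indeed, by partial summation the error is at most $\int|\Pi(we^v)g'(v)|\,dv$. In Case II we bound $\Pi(X)$ trivially for $X\le\sqrt w$.

\subsection{The complex saddle point}

In this subsection $\chi$ is real. Let $\mathcal D$ be the region $|\xi|,|\Re\eta|,|t|\le t_0$. On $\mathcal D$, if $\frac12\le|y(v)|\le2$ then $|v|\le2$ and $|\arg y(v)|\le0.3$. So $|1+iy|$ and $|1-iy|$ are $\gg1+|y|$ for all real $v$. We define $\log(1+iy)$, $\log(1-iy)$, $\log(1+y^2)$ and $\arctan y$ by continuation from $v=+\infty$. They are holomorphic on $\mathcal D$.

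\begin{lem}\label{Lloc}
There is a number $B\ll\varepsilon k$, independent of $(\xi,\eta)$, such that a holomorphic branch of $\log F$ on $\mathcal D$ satisfies
\[
\log F(s,z)=\frac12\sum_p\log(1+y_p^2)+Be^\xi+O\Big(\frac{\varepsilon w}{\log w}\log\Big(2+\frac{|t|}\alpha\Big)\Big).
\]
\end{lem}

\begin{proof}
Write
\[
\log(1+zu_p)=\log(1+i\chi(p)y_p)+\log\Big(1-\frac{\chi(p)p^{-s}}{1+i\chi(p)y_p}\Big)-\log(1-\chi(p)p^{-s}).
\]
The fraction is $O(w^{-1/2})$, and the last two logarithms are principal. Together they are $O(p^{-1/2})$ for $p\le w$, and $zp^{-2s}+O(wp^{-3/2})$ for $p>w$. For $p\nmid q$, the first term is $\frac12\log(1+y_p^2)+i\chi(p)\arctan y_p$. For $p\mid q$ we have $\log(1+y_p^2)\ll\log w$. Thus
\[
Z:=\log F-\frac12\sum_p\log(1+y_p^2)=i\sum_p\chi(p)\arctan y_p+z\sum_{p>w}p^{-2s}+O(\sqrt w).
\]

Suppose that $\alpha\log w\ge1$, which always holds in Case II. The function $\arctan y(v)$ has derivative $\ll e^{-|v|\Re s}$, so it is admissible. The second term of $Z$ is $\ll\sqrt w/\alpha\le\sqrt w\log w$. So $Z\ll R_0$, and we take $B=0$.

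Suppose that $\alpha\log w<1$. Then $|z|\asymp\sqrt w$. The function $\arctan y-y$ has derivative $\ll\min(|y|,|y|^3)$, so it is admissible. By \eqref{PNT} and \eqref{Ploc},
\[
Z=zP(s)+O(R_0)=i\nu(0)e^\xi w^s\log|s-\tfrac12|+O(R_0).
\]
Now $w^s-\sqrt w\ll\sqrt w\,|s-\frac12|\log w$ and $|s-\frac12|\asymp\alpha+|t|$. The lemma follows with $B=i\nu(0)\sqrt w\log\alpha$, which is $\ll\varepsilon k$ by \eqref{s1}.
\end{proof}

Put $\Phi(\xi,\eta)=\log F(s,z)+s\log x-k(\xi+s\log w)$, so that $e^\Phi=i^kF(s,z)x^sz^{-k}$. Define $\Phi_0$ in the same way, with $\frac12\sum_p\log(1+y_p^2)$ in place of $\log F$. Then $\Phi_0(0,0)=\log\mathcal M$.

\begin{lem}\label{Lsaddle}
In a fixed small polydisc about the origin, $\Phi$ has exactly one critical point $(\xi_*,\eta_*)$. It satisfies $\xi_*,\eta_*\ll\varepsilon$. With $\Phi_*=\Phi(\xi_*,\eta_*)$, for small real $X,X'$ we have
\begin{equation}\label{taylor}
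\Phi(\xi_*+iX,\eta_*+iX')=\Phi_*-\tfrac12\mathcal Q(X,X')\big(1+O(|X|+|X'|+\varepsilon)\big).
\end{equation}
If $(s_*,z_*)$ is the corresponding point, then $A_\chi=\mathcal Me^{O(\varepsilon k)}$.
\end{lem}

\begin{proof}
Let $G=(k^{-1}\partial_\xi\Phi,K^{-1}\partial_\eta\Phi)$, and define $G_0$ likewise from $\Phi_0$. The equations \eqref{real} say that $G_0(0)=0$. By \eqref{s2}, $G_0$ is bounded on a fixed polydisc inside $\mathcal D$. The Hessian of $\Phi_0$ at the origin is the matrix of $\mathcal Q$. So the Jacobian matrix $J=DG_0(0)$ has determinant $\asymp1$ by Lemma \ref{Lsize}, and both $J$ and $J^{-1}$ are bounded.

By Lemma \ref{Lloc}, $\Phi-\Phi_0=Be^\xi+O(\varepsilon K)$ on the polydisc. On a smaller one, Cauchy's estimates give
\[
G=G_0+O(\varepsilon),\qquad DG=J+O(|\xi|+|\eta|+\varepsilon).
\]
Hence $\mathbf u\mapsto\mathbf u-J^{-1}G(\mathbf u)$ is a contraction of a fixed small polydisc, and it moves the origin by $O(\varepsilon)$. Its fixed point is the critical point.

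By the estimate for $DG$, the entries $\Phi_{\xi\xi},\Phi_{\xi\eta},\Phi_{\eta\eta}$ differ from those of $\mathcal Q$ by $O(|\xi|+|\eta|+\varepsilon)$ times $k,K,K$ respectively. Since $K|XX'|\ll\mathcal Q(X,X')$, Taylor's formula gives \eqref{taylor}. Finally, $\Phi_*=\log\mathcal M+O(\varepsilon k)$. Also $V\asymp kK/\alpha^2$, so $\log V\ll\varepsilon k$ by \eqref{s1}.
\end{proof}

Fix $\varrho>0$ so small that \eqref{taylor} holds for $|X|,|X'|\le2\varrho$ with $O$-term at most $\frac12$ in modulus, and that $\varrho\alpha\le t_0$.

\subsection{Estimates away from the saddle point}

Put $(\xi_1,\eta_1)=(\Re\xi_*,\Re\eta_*)$ if $\chi$ is real, and $(\xi_1,\eta_1)=(0,0)$ otherwise. We integrate over
\[
\xi=\xi_1+i\theta\quad(\theta\bmod2\pi),\qquad s=\sigma_1+it,\quad\sigma_1=\sigma+\alpha\eta_1.
\]
On this contour write $\mathcal F(\theta,t)=F(s,z)x^sz^{-k}$. Note that $|x^sz^{-k}|$ is constant. Let $R(t)=(k/\sqrt w+R_0)\log\tau$ in Case I and $R(t)=k|t|/w^3$ in Case II.

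\begin{lem}\label{Lfar}
(i) Let $D=k\sin^2\theta$ if $\chi$ is real and $|t|\le t_0$, and $D=k$ otherwise. Then
\[
|\mathcal F(\theta,t)|\le\mathcal M\exp\{-cD+O(\varepsilon k+R(t))\}.
\]
(ii) If $\chi$ is real, $|\theta|\le\varepsilon^{1/3}$ and $\varrho\alpha\le|t|\le t_0$, then
\[
|\mathcal F(\theta,t)|\le|\mathcal F(\theta,0)|\,(2+|t|/\alpha)^{-cw/\log w}.
\]
\end{lem}

\begin{proof}
Let $b(v)=2|y(v)|/(1+|y(v)|^2)\le1$ and $b_p=b(v_p)$. Put $\varphi_p=\theta-tv_p$ and $X_p=\Re(i\chi(p)e^{i\varphi_p})$.

(i) Since $zu_p=i\chi(p)y_p(1+O(p^{-\sigma_1}))$,
\[
\frac{|1+zu_p|^2}{1+|y_p|^2}=1+b_pX_p+O\big(p^{-\sigma_1}\min(1,|y_p|)\big).
\]
By \eqref{s2}, the errors sum to $O(\sqrt w+k/\sqrt w)=O(\varepsilon k)$. We have $1+X\le\exp(X-X^2/4)$ for $|X|\le1$, and $\Phi_0(\xi_1,\eta_1)=\log\mathcal M+O(\varepsilon k)$. Hence
\begin{equation}\label{glob}
\log|\mathcal F|\le\log\mathcal M+\frac12\sum_pb_pX_p-\frac18\sum_pb_p^2X_p^2+O(\varepsilon k).
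\end{equation}
In Case II we have $\sum_pb_p\ll w/\log w\ll k$, which proves (i) for $|t|>w^3$. So we may assume that \eqref{PNT} is available at $t$ and $2t$. Its error is $O(\varepsilon k+R(t))$.

The first sum in \eqref{glob} is at most $|\sum_p\chi(p)b_pp^{-it}|$. If $\alpha\log w\ge1$, then $b$ is admissible. Otherwise $b-2|y|$ is admissible, and \eqref{Ploc} for $f=\Omega$ and \eqref{s1} give
\[
\sum_p\chi(p)|y_p|p^{-it}\ll\sqrt w\log(2+1/\alpha)\log\tau\ll R(t).
\]
Either way, the first sum is $O(\varepsilon k+R(t))$.

For the second sum, note that $X_p^2=\frac12|\chi(p)|^2-\frac12\Re(\chi^2(p)e^{2i\varphi_p})$ and that $b^2$ is admissible. If $\chi$ is not real, then $\chi^2\ne\chi_0$. Since $\sum_{p\nmid q}b_p^2\gg k$, (i) follows from \eqref{PNT}. If $\chi$ is real, \eqref{PNT} gives
\begin{equation}\label{quad}
\sum_{p\nmid q}b_p^2\sin^2\varphi_p\ge c\int_0^\infty\sin^2(\theta-tv)m(2v)\,dv-O(R_0\log\tau).
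\end{equation}
For $T>0$, the mean of $\sin^2(\theta-tv)$ over $0\le v\le T$ is
\[
\frac12\Big(1-\frac{\sin tT}{tT}\cos(2\theta-tT)\Big)\gg\sin^2\theta+\min(1,t^2T^2).
\]
The decreasing function $m(2v)$ is a superposition of indicators of such intervals. Therefore
\begin{equation}\label{mix}
\int_0^\infty\sin^2(\theta-tv)m(2v)\,dv\gg k\sin^2\theta+\int_0^\infty\min(1,t^2v^2)m(2v)\,dv.
\end{equation}
The last integral is $\gg k$ for $|t|\ge t_0$. This proves (i).

(ii) Put $\mathcal L=\log(2+|t|/\alpha)$. We have $|1+y_p^2|^2=(1+|y_p|^2)^2(1-b_p^2\sin^2\varphi_p)$. Apply Lemma \ref{Lloc} at $(\theta,t)$ and at $(\theta,0)$. The term $Be^\xi$ cancels, and we get
\begin{align*}
\log\Big|\frac{\mathcal F(\theta,t)}{\mathcal F(\theta,0)}\Big|&=\frac14\sum_p\log\frac{1-b_p^2\sin^2\varphi_p}{1-b_p^2\sin^2\theta}+O(\varepsilon w\mathcal L)\\
&\le-\frac14\sum_pb_p^2\sin^2(tv_p)+O\Big(|\theta|\sum_pb_p^2|\sin tv_p|+\varepsilon w\mathcal L\Big).
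\end{align*}
Here we used $\log u\le u-1$ and $\sin^2\varphi_p-\sin^2\theta=\sin(tv_p)\sin(tv_p-2\theta)$. Next,
\[
\sum_pb_p^2|\sin tv_p|\ll w+w\int_1^\infty e^{-\alpha v/2}\min(1/v,|t|)\,dv\ll w\mathcal L.
\]
For $\min(1/|t|,1/\alpha)\le v\le2/\alpha$ we have $|tv|\ge\varrho$ and $m(2v)\gg w/(v\log w)$. So \eqref{quad} and \eqref{mix} with $\theta=0$ give $\sum_pb_p^2\sin^2(tv_p)\gg w\mathcal L/\log w$. Since $\varepsilon^{1/3}\log w\to0$, (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The bounds for $w$, $\mathcal M$ and $A_\chi$ are contained in Lemmas \ref{Lreal}, \ref{Lsize} and \ref{Lsaddle}. By \eqref{MC},
\[
e^{-\sigma h}w^{\sigma j}\Psi_{k+j}(xe^h,\chi;H)=\frac1{4\pi^2}\iint\mathcal F(\theta,t)\mathcal G(\theta,t)\,d\theta\,dt,\qquad
\mathcal G=e^{(s-\sigma)h}\Big(\frac{w^\sigma}z\Big)^j\frac{\Gamma(1+s/H)}s.
\]
Since $|\alpha h|\le1$ and $\xi_1,\eta_1\ll\varepsilon$, we have $\mathcal G\ll e^{-|t|/H}$.

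\emph{The region where $D=k$.} In Case II we have $CR(t)\le|t|/(2H)$, so Lemma \ref{Lfar}(i) bounds the contribution by $O(\mathcal Me^{-ck})$. In Case I the same lemma bounds it by
\[
\mathcal M\exp\big\{-ck+O\big((k/\sqrt w+R_0)\log(kH)\big)\big\}.
\]
From $k/\log\log x\ll w\ll k\log k$ and the ranges of $k$ and $H$, we get
\[
\frac{\log k}{\sqrt w}\ll C_0^{-1/2},\qquad\log H\ll w^{1/2-\epsilon},\qquad R_0\log(kH)=o(k).
\]
For large $C_0$ the contribution is again $O(\mathcal Me^{-ck})$. This finishes the proof for non-real $\chi$. For real $\chi$ the contribution is $o(A_\chi)$, and the range $|t|\le t_0$ remains.

\emph{The rest of the contour away from the saddle points.} If $\theta$ is at distance more than $\varepsilon^{1/3}$ from $0$ and $\pi$, Lemma \ref{Lfar}(i) gives $|\mathcal F|\le\mathcal M\exp(-c\varepsilon^{2/3}k)=o(A_\chi)$. The map $(\theta,t)\mapsto(\pi-\theta,-t)$ conjugates $s$, $z$ and the integrand. So it suffices to integrate over $|\theta|\le\varepsilon^{1/3}$ and take twice the real part.

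By \eqref{taylor}, $\int_{|\theta|\le\varepsilon^{1/3}}|\mathcal F(\theta,0)|\,d\theta\ll|e^{\Phi_*}|k^{-1/2}$. By Lemma \ref{Lfar}(ii), the range $\varrho\alpha\le|t|\le t_0$ therefore contributes
\[
\ll|e^{\Phi_*}|\,\alpha k^{-1/2}e^{-cw/\log w}\ll A_\chi\sqrt K\,e^{-cw/\log w}=o(A_\chi).
\]

\emph{The neighbourhood of the saddle point.} In the box $|\theta|\le\varepsilon^{1/3}$, $|t|\le\varrho\alpha$, put $X=\theta-\Im\xi_*$, $X'=t/\alpha-\Im\eta_*$ and $d=|X|+|X'|+\varepsilon$. By \eqref{taylor} and the definition of $\mathcal G$,
\[
\mathcal F=i^{-k}e^{\Phi_*}\big(e^{-\mathcal Q/2}+O(d\,\mathcal Qe^{-\mathcal Q/4})\big),\qquad
\mathcal G=i^{-j}\frac{\Gamma(1+\sigma/H)}\sigma+O(d\log w).
\]
The Gaussian has widths $k^{-1/2}=o(\varepsilon^{1/3})$ in $X$ and $K^{-1/2}\ll\varepsilon$ in $X'$. Its integral with respect to $d\theta\,dt$ over the whole plane is $2\pi/\sqrt V$. Hence the box contributes
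\[
\frac{\Gamma(1+\sigma/H)}{2\pi\sigma\sqrt V}\,i^{-k-j}e^{\Phi_*}(1+o(1))=\frac12\Gamma\Big(1+\frac\sigma H\Big)A_\chi e^{i(\vartheta_\chi-\pi j/2)}(1+o(1)).
\]
Taking twice the real part completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{C3}]
There is exactly one real $\chi\ne\chi_0$, and $\chi(a)-\chi(b)=-2$. The other characters in \eqref{orth} are negligible, since $\mathcal Me^{-ck}=o(A_\chi)$. Choose $j\in\{0,1\}$ with $|\cos(\vartheta_\chi-\pi j/2)|\ge1/\sqrt2$, and apply Theorem \ref{T3} with $j$ and $j+2$.
\end{proof}

\end{document}
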